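# The curvature problem over arbitrary Artin bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hochschild complex of a stable category defines a formal moduli problem, but this problem does not classify the classical deformations of the category. We identify what it does classify. Replace the derived category of the Artin base by its filtered derived category. The resulting space of deformations is the Hochschild moduli space, for every presentable stable category and every Artin $E_2$-algebra over a field of any characteristic. For the derived category of a dg algebra and a commutative Artin base, these deformations are exactly the filtered derived categories of curved deformations. The main tool is an excision theorem for categories over filtered rings.

## 1. Introduction

Let $k$ be a field and $\mathcal C$ a presentable stable $k$-linear $\infty$-category, such as the derived category $D(A)$ of a dg algebra. Its Hochschild complex $\mathrm{HH}(\mathcal C)$ is an $E_2$-algebra. It defines a formal moduli problem on Artin $E_2$-algebras,
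$$H_{\mathcal C}(R)=\mathrm{Map}_{E_2}(\mathfrak D^2R,\mathrm{HH}(\mathcal C)),$$
where $\mathfrak D^2$ is Koszul duality. In characteristic zero and for commutative $R$, this is the Maurer–Cartan space of the Lie algebra $\mathrm{HH}(\mathcal C)[1]\otimes\mathfrak m_R$.

Let $\mathrm{CatDef}_{\mathcal C}(R)$ be the space of presentable $R$-linear categories whose reduction is identified with $\mathcal C$. Lurie constructs a natural map
$$\theta:\mathrm{CatDef}_{\mathcal C}\to H_{\mathcal C}$$
and proves that its homotopy fibers are discrete [DAG, §5.3; SAG, §16.6]. In particular, $\Omega^2\theta$ is an equivalence. The map $\theta$ itself is not an equivalence in general, because Hochschild cochains also describe curved deformations. The *curvature problem* is to find the deformed categories that $H_{\mathcal C}$ classifies.

### Previous results

Keller and Lowen showed that the classical correspondence already fails at first order [KL]. The known positive results restrict either the category or the base.

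- Lurie obtains an equivalence for compactly generated deformations, under boundedness and Ext-vanishing hypotheses on generators [DAG, §5.3].
- Lowen–Van den Bergh [LV] and Blanc–Katzarkov–Pandit [BKP] treat the base $k[[t]]$, for categories with a generator whose Ext-algebra is bounded above.
- Iwanari treats all Artin $E_2$-bases for categories with a left and right complete t-structure [Iw1]. He extends this to higher categories in [Iw2].
- Lehmann and Lowen attach an *$n$-derived category* to a curved deformation of any dg algebra over $k[t]/t^{n+1}$ [LL1]. They leave other Artin bases open.
- For unrestricted categories, classification is known at first order and on isomorphism classes. Lehmann identifies $\mathrm{HH}^2$ with curved Morita deformations [Le], and Lehmann–Lowen identify it with certain extensions of triangulated categories [LL2].

The introduction of [LL2] poses the problem of interpreting the whole Hochschild moduli problem, including general bases and automorphisms. We solve this problem.

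### Results

Fix $n\ge0$. A *filtered algebra* is an $E_2$-algebra $R$ with a multiplicative filtration
$$|R|=F^0R\leftarrow F^1R\leftarrow\dots\leftarrow F^{n+1}R=0.$$
It is *admissible* if $\mathrm{gr}^0R=k$ and each $\mathrm{gr}^wR$ is a connective perfect complex. Then $|R|$ is Artin. The basic example is a commutative Artin local $k$-algebra with residue field $k$ and $\mathfrak m^{n+1}=0$, filtered by the powers of $\mathfrak m$.

Let $\mathrm{DF}(R)$ be the monoidal derived category of filtered $R$-modules with $F^{n+1}=0$. In the basic example, it is the derived category of the Auslander algebra used in categorical resolutions [KuL, DD]. Let $\mathrm{Lin}(R)$ be the $\infty$-category of presentable $\mathrm{DF}(R)$-module categories.

**Definition.** A *filtered deformation* of $\mathcal C$ over $R$ is an object $\mathcal M\in\mathrm{Lin}(R)$ with a $\mathrm{DF}(k)$-linear equivalence
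$$\mathrm{DF}(k)\otimes_{\mathrm{DF}(R)}\mathcal M\simeq \mathrm{DF}(k)\otimes_k\mathcal C .$$
We write $\mathrm{FDef}_{\mathcal C}(R)$ for the space of filtered deformations.

Extension of scalars gives a comparison map $\mathrm{CatDef}_{\mathcal C}(|R|)\to\mathrm{FDef}_{\mathcal C}(R)$.

**Theorem A.** *For every field $k$ and every presentable stable $k$-linear category $\mathcal C$, there is an equivalence*
$$\mathrm{FDef}_{\mathcal C}(R)\simeq \mathrm{Map}_{E_2}(\mathfrak D^2|R|,\mathrm{HH}(\mathcal C)),$$
*natural in admissible $R$. It is the unique natural map extending $\theta$ along the comparison map. Every Artin $E_2$-algebra is $|R|$ for an admissible $R$, once $n$ is large enough.*

The deformed categories depend on the filtration and on $n$, but by Theorem A their moduli space does not. The proof rests on the following theorem, which has no finiteness or connectivity hypothesis.

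**Theorem B (excision).** *Let $R_1\to S\leftarrow R_2$ be maps of filtered algebras, over any commutative ground ring, that are equivalences on $\mathrm{gr}^0$. Then base change gives an equivalence*
$$\mathrm{Lin}(R_1\times_SR_2)\simeq\mathrm{Lin}(R_1)\times_{\mathrm{Lin}(S)}\mathrm{Lin}(R_2).$$

The next two theorems describe the deformed categories.

**Theorem C.** *Let $\mathcal M$ be a filtered deformation of $\mathcal C$ over an admissible $R$.*

1. *$\mathcal M$ has a semiorthogonal decomposition into $n+1$ copies of $\mathcal C$.*
2. *If $\mathcal C$ is compactly generated, so is $\mathcal M$.*
3. *If $\mathcal C=D(A)$, then $\mathcal M\simeq D(E)$ for an uncurved dg algebra $E$. If $A$ is smooth, or proper, then so is $E$.*
4. *If $\mathcal M$ comes from a classical deformation, that deformation embeds fully faithfully in $\mathcal M$.*

**Theorem D.** *Let $A$ be a dg algebra and $R$ an ordinary commutative Artin algebra with an admissible filtration by ideals.*

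1. *The filtered derived category $\mathrm{DF}(A_R)$ of any curved dg deformation $A_R$ is a filtered deformation of $D(A)$.*
2. *For $R=k[t]/t^{n+1}$ with its $t$-adic filtration, $\mathrm{DF}(A_R)$ is the $n$-derived category of [LL1].*
3. *If $A$ is semi-free, then $A_R\mapsto\mathrm{DF}(A_R)$ is a bijection from isomorphism classes of curved dg deformations to $\pi_0\mathrm{FDef}_{D(A)}(R)$.*

Every dg algebra has a semi-free model, so (3) describes all filtered deformations of any $D(A)$. Theorems C and D extend the compact generation and decomposition theorem of [LL1] to all commutative Artin bases. Section 7 treats monoidal categories and mixed characteristic.

The idea of using filtrations to absorb curvature comes from [LL1]. Theorem B is an analogue of Lurie's patching theorem for prestable categories [SAG, §16.2], with nilpotence in place of connectivity. We pass from Theorem B to Theorem A using Goodwillie calculus [Go].

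## 2. Filtered algebras and weights

We use the $\infty$-categorical language of [HA] and allow large spaces. We write $\hom$ for mapping complexes. Linear functors are assumed to preserve colimits. We write actions on the left; Lurie's convention for $\mathrm{CatDef}$ differs by reversing the monoidal structure. In Sections 2 and 3, the ground ring $\Lambda$ is any commutative ring.

Let $\mathrm{Fil}=\mathrm{Fun}(\mathbb N^{op},\mathrm{Mod}_\Lambda)$ with Day convolution, and put $\mathrm{gr}^wX=F^wX/F^{w+1}X$. For a complex $W$, let $W\{w\}$ have $F^v=W$ for $v\le w$ and $F^v=0$ for $v>w$. Then $\Lambda\{v\}\otimes\Lambda\{w\}=\Lambda\{v+w\}$, and
$$\hom(W\{w\},X)=\hom(W,F^wX),\qquad \hom(X,W\{w\})=\hom(F^0X/F^{w+1}X,W).\tag{2.1}$$

The truncation $t_wX=X/F^{w+1}X$ is a localization of $\mathrm{Fil}$. Its kernel is the tensor ideal generated by $\Lambda\{w+1\}$. Hence
$$\mathcal V=t_n\mathrm{Fil}=\{X: F^wX=0\text{ for }w>n\}$$
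is presentably symmetric monoidal. The functor $\mathrm{gr}$, with values in complexes graded in weights $0,\dots,n$, is symmetric monoidal and conservative, and it preserves colimits. The category $\mathcal V\otimes\mathcal C$ consists of filtered objects of $\mathcal C$ of the same length, and (2.1) holds there too.

A filtered algebra is an $E_2$-algebra in $\mathcal V$. We put
$$\mathrm{DF}(R)=\mathrm{LMod}_R(\mathcal V),\qquad \mathrm{Lin}(R)=\mathrm{LMod}_{\mathrm{DF}(R)}(\mathrm{Pr}^L).$$
For $Y$ in a $\mathcal V$-module category, write $Y\{w\}=\Lambda\{w\}\otimes Y$. The objects $R\{w\}$ are compact generators of $\mathrm{DF}(R)$. Unfiltered rings are placed in weight $0$. If $\mathrm{gr}^0R=k$, there is a canonical map $R\to t_0R=k$, and this is the map used to define $\mathrm{FDef}$.

**Base change.** Let $R\to S$ be a map of filtered algebras. For $\mathcal M\in\mathrm{Lin}(R)$, put $\mathcal M_S=\mathrm{DF}(S)\otimes_{\mathrm{DF}(R)}\mathcal M$. Restriction $\mathrm{DF}(S)\to\mathrm{DF}(R)$ preserves colimits. It satisfies the projection formula on both sides, as one checks on the $R\{w\}$. Tensoring with $\mathcal M$ therefore gives an adjunction of $\mathrm{DF}(R)$-linear functors
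$$f:\mathcal M\rightleftarrows\mathcal M_S:g,\qquad g(N\otimes fY)\simeq g(N)\otimes Y\quad(N\in\mathrm{DF}(S)).\tag{2.2}$$
The image of $f$ generates $\mathcal M_S$ under colimits, so $g$ is conservative.

**Weights.** An object of $\mathcal M$ has *weight $\ge w$* if it lies in the localizing subcategory generated by all $Y\{w\}$. Every object has weight $\ge0$, and only $0$ has weight $\ge n+1$. All $\mathcal V$-linear functors preserve the condition.

In $\mathcal V\otimes\mathcal C$, an object $Z$ is a finite extension of the objects $(\mathrm{gr}^vZ)\{v\}$. So it has weight $\ge w$ exactly when $\mathrm{gr}^vZ=0$ for $v<w$. The bar resolution gives the same criterion in $\mathrm{DF}(R)$.

We say that a functor *raises weight* if it sends objects of weight $\ge w$ to objects of weight $\ge w+1$, for every $w$.

**Lemma 2.1.** *Suppose $R\to S$ is an equivalence on $\mathrm{gr}^0$.*

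*(a) The cofibers of $\mathrm{id}\to gf$ and $fg\to\mathrm{id}$ raise weight.*

*(b) The functor $f$ is conservative. If $gZ$ has weight $\ge w$, so does $Z$.*

*Proof.* The first cofiber is $\mathrm{cofib}(R\to S)\otimes-$, and $\mathrm{cofib}(R\to S)$ has weight $\ge1$. The second cofiber preserves colimits, so it suffices to evaluate it on $fY$ with $Y$ of weight $\ge w$. By the triangle identity, its value there is $f(\mathrm{cofib}(Y\to gfY))[1]$. This proves (a).

If $fY=0$ and $Y$ has weight $\ge v$, then (a) shows that $Y$ has weight $\ge v+1$. Hence $Y=0$. Suppose $gZ$ has weight $\ge w$ and $Z$ has weight $\ge v$, with $v<w$. The triangle on $fgZ\to Z$ shows that $Z$ has weight $\ge v+1$. Induction on $v$ proves (b). ∎

**Lemma 2.2.** *For every $|R|$-linear category $\mathcal D$, the functor $\mathcal D\to\mathrm{DF}(R)\otimes_{|R|}\mathcal D$ is fully faithful.*

*Proof.* The counit $|R|\{0\}\to R$ gives a monoidal functor $\mathrm{LMod}_{|R|}\to\mathrm{DF}(R)$. The unit of $\mathrm{DF}(R)$ is compact and has endomorphism algebra $|R|$. So this functor is fully faithful, and its right adjoint $F^0$ preserves colimits. The right adjoint is linear because $\mathrm{LMod}_{|R|}$ is generated by its unit. Now tensor the adjunction with $\mathcal D$. ∎

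This proves Theorem C(4).

**Lemma 2.3.** *Let $k$ be a commutative $\Lambda$-algebra and $\mathcal C$ a $k$-linear category. Let $S$ be a filtered $k$-algebra with $\mathrm{gr}^0S=k$. With the trivial deformation as base point,*
$$\Omega^2\mathrm{CatDef}_{\mathcal C}(|S|)\xrightarrow{\ \sim\ }\Omega^2\mathrm{FDef}_{\mathcal C}(S)\simeq\mathrm{Map}(\mathrm{id}_{\mathcal C},F^1S\otimes_k\mathrm{id}_{\mathcal C}).$$

*Proof.* Linear endofunctors of $\mathrm{DF}(S)\otimes_k\mathcal C$ are the same as $k$-linear functors $\mathcal C\to\mathrm{DF}(S)\otimes_k\mathcal C$. By adjunction, the identity therefore has endomorphism space $\mathrm{Map}(\mathrm{id},|S|\otimes_k\mathrm{id})$. By Lemma 2.2, the comparison map identifies this monoid with the corresponding monoid for the trivial classical deformation.

Both double loop spaces consist of the invertible endomorphisms with a trivialization of their reduction to $k$. Invertibility is automatic by Lemma 2.1(b). ∎

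## 3. Proof of the excision theorem

Put $R=R_1\times_SR_2$. All four maps in the square are equivalences on $\mathrm{gr}^0$.

An object of $\mathrm{Lin}(R_1)\times_{\mathrm{Lin}(S)}\mathrm{Lin}(R_2)$ is a pair $(\mathcal M_1,\mathcal M_2)$ with equivalences $(\mathcal M_1)_S\simeq\mathcal N\simeq(\mathcal M_2)_S$. Write $f_i:\mathcal M_i\rightleftarrows\mathcal N:g_i$ for the adjunctions (2.2). The functor in Theorem B has a right adjoint, which sends this pair to $\mathcal M_1\times_{\mathcal N}\mathcal M_2$. We show that the unit and the counit are equivalences.

**Step 1: the unit.** Let $\mathcal M\in\mathrm{Lin}(R)$ and $\mathcal M_i=\mathcal M_{R_i}$. The functor $\mathcal M\to\mathcal M_1\times_{\mathcal N}\mathcal M_2$ has a right adjoint. It sends a pair $(X_1,X_2)$ with common image $X_0$ to $X_1\times_{X_0}X_2$, where all three objects are restricted to $\mathcal M$. The unit $Y\to(R_1\times_SR_2)\otimes Y$ is an equivalence. It remains to show that the right adjoint is conservative.

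Suppose that $X_1\times_{X_0}X_2=0$ and that both $X_i$ have weight $\ge w$. In $\mathcal M$ we have $X_1\simeq\mathrm{cofib}(X_2\to X_0)$, which has weight $\ge w+1$ by Lemma 2.1(a). By Lemma 2.1(b), $X_1$ has weight $\ge w+1$ in $\mathcal M_1$. The same holds for $X_2$. By induction, both vanish.

**Step 2: a finite gluing procedure.** Now let $(\mathcal M_1,\mathcal M_2)$ be arbitrary, and put $\mathcal M=\mathcal M_1\times_{\mathcal N}\mathcal M_2$. Let $\mathcal L$ be the stable category of triples $X=(X_1,X_2,X_0)$ equipped with arbitrary maps $f_iX_i\to X_0$. Define the *defects*
$$\delta_iX=\mathrm{cofib}(f_iX_i\to X_0)\in\mathcal N.$$
Then $\mathcal M\subset\mathcal L$ is the full subcategory on which both defects vanish.

The functors $\delta_i$ have right adjoints
$$e_1Z=(0,g_2Z,Z),\qquad e_2Z=(g_1Z,0,Z),$$
whose structure maps are the counits. Let $\mathcal K\subset\mathcal L$ be the stable subcategory generated by their images. By adjunction, $\hom(\mathcal M,\mathcal K)=0$.

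We have $\delta_ie_i=\mathrm{id}$. For $j\ne i$, the functor $\delta_je_i=\mathrm{cofib}(f_jg_j\to\mathrm{id})$ raises weight. Put
$$Q_iX=\mathrm{fib}(X\to e_i\delta_iX).$$
Then $\delta_iQ_iX=0$. Moreover, if $\delta_jX=0$ and $\delta_iX$ has weight $\ge w$, then $\delta_jQ_iX$ has weight $\ge w+1$.

Apply $Q_2,Q_1,Q_2,\dots$ in turn, $n+2$ times in all, and call the composite $Q$. Both defects of $QX$ vanish, and the cofiber of $QX\to X$ lies in $\mathcal K$. Thus $Q$ is right adjoint to the inclusion $\mathcal M\subset\mathcal L$. It preserves colimits, since it is a finite composite of the $Q_i$.

**Step 3: the counit.** By symmetry, it suffices to show that $q:\mathcal M_{R_1}\to\mathcal M_1$ is an equivalence. Write $f:\mathcal M\rightleftarrows\mathcal M_{R_1}:g$, so that $p=qf$ is the projection. Its right adjoint is
$$p^RX=gq^RX=Q(X,0,0).$$
It preserves colimits. So does $q^R$, because $g$ is conservative and preserves colimits.

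*The functor $q^R$ is conservative.* Let $X\in\mathcal M_1$ have weight $\ge w$, and apply the procedure to $(X,0,0)$. Its defects are $\delta_1=f_1X[1]$ and $\delta_2=0$. The first two steps leave the first component unchanged, and afterwards both defects have weight $\ge w+1$. Each later step changes the first component by an object of weight $\ge w+1$. Thus $pp^RX\to X$ has cofiber of weight $\ge w+1$. By induction on $w$, $p^RX=0$ implies $X=0$.

*The functor $q$ is fully faithful.* It suffices to check the unit on the generators $fY$, for $Y=(Y_1,Y_2,Y_0)\in\mathcal M$. After applying $g$, we must show that multiplication induces an equivalence
$$R_1\otimes Y\to Q(Y_1,0,0).\tag{3.1}$$

Let $\mathcal L_u$ and $\mathcal K_u$ be the categories of Step 2 for the pair $(\mathrm{DF}(R_1),\mathrm{DF}(R_2))$. By Step 1, the objects of $\mathcal L_u$ with zero defects form $\mathrm{DF}(R)$. The coreflection of $(R_1,0,0)$ is therefore the multiplication map
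$$(R_1\otimes_RR_1,\ R_2\otimes_RR_1,\ S\otimes_RR_1)\to(R_1,0,0).\tag{3.2}$$
By Step 2, its cofiber lies in $\mathcal K_u$.

Consider the exact functor
$$\mathcal L_u\to\mathcal L,\qquad(N_1,N_2,N_0)\mapsto(N_1\otimes Y_1,N_2\otimes Y_2,N_0\otimes Y_0).$$
By (2.2), it sends $e_iZ$ to $e_i(Z\otimes Y_0)$, and hence sends $\mathcal K_u$ into $\mathcal K$. It takes (3.2) to the map $R_1\otimes Y\to(Y_1,0,0)$. This map has source in $\mathcal M$ and cofiber in $\mathcal K$, which proves (3.1).

A fully faithful functor with a conservative right adjoint is an equivalence. This proves Theorem B. ∎

## 4. Proof of Theorem A

In Sections 4–6, $\Lambda=k$ is a field. For use in Section 7, we work here with $E_d$-algebras for any finite $d\ge2$.

Let $\mathcal B$ be the category of $E_d$-algebras in $\mathcal V$ with $\mathrm{gr}^0=k$, and let $\mathcal A\subset\mathcal B$ consist of the admissible ones. Passing to augmentation ideals identifies $\mathcal B$ with the category of nonunital algebras of weight $\ge1$. These are the algebras for the monad
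$$TX=X\oplus T_+X,\qquad T_+X=\bigoplus_{j=2}^n\big(E_d(j)\otimes X^{\otimes j}\big)_{h\Sigma_j}$$
on objects of $\mathcal V$ of weight $\ge1$. The sum is finite because $X^{\otimes(n+1)}=0$. The monadic resolution computes the underlying object of a colimit of nonunital algebras:
$$\mathrm{colim}^{\mathrm{alg}}_\alpha\,\mathfrak m_\alpha\simeq\mathrm{colim}_{[p]\in\Delta^{op}}\ T\big(\mathrm{colim}_\alpha T^p\mathfrak m_\alpha\big).\tag{4.1}$$

For $1\le w\le n$, put $s_w(W)=t_w\mathrm{Free}(W\{w\})$. This algebra has augmentation ideal $W\{w\}$. The next lemma is a filtered version of familiar facts about nilpotent algebras over operads; compare [HH].

**Lemma 4.1.**

*(a) $\mathcal A$ is closed under finite colimits in $\mathcal B$.*

*(b) Every strongly cocartesian $(n+1)$-cube in $\mathcal B$ is cartesian.*

*(c) Naturally in $R\in\mathcal B$, we have $t_wR\simeq t_{w-1}R\times_{s_w(\mathrm{gr}^wR[1])}k$.*

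*Proof.* (a) It suffices to treat pushouts. Connectivity follows from (4.1). For perfectness, let $a_w(X)$ be the total dimension of $\pi_*\mathrm{gr}^wX$. Each $E_d(j)$ is equivalent to a finite free $\Sigma_j$-complex, so for some constant $c$,
$$a_w(TX)\le a_w(X)+c\Big(\sum_{v<w}a_v(X)\Big)^n.$$
For perfect $X$, induction on $w$ shows that $a_w(T^pX)$ is bounded by a polynomial in $p$. The same is then true of $a_w$ of the $p$-th term of (4.1).

A simplicial vector space $V_\bullet$ with normalized complex $N_\bullet$ satisfies $\dim V_p=\sum_j\binom pj\dim N_j$. So polynomial growth forces $N_\bullet$ to have finite total dimension. The spectral sequence of the skeletal filtration now shows that each $\mathrm{gr}^w$ of (4.1) is perfect.

(b) The functor $X\mapsto X^{\otimes j}$ is $j$-excisive [HA, §6.1.3], so $T$ is $n$-excisive. A strongly cocartesian cube is the left Kan extension of its initial edges. Take the monadic resolution of these edges and extend termwise. This writes the cube as a geometric realization of cubes $\mathrm{Free}(\mathcal X_p)$, with each $\mathcal X_p$ strongly cocartesian in $\mathcal V$. Each of these cubes is cartesian. Realizations and limits of algebras are computed in the stable category $\mathcal V$, so the original cube is cartesian.

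(c) For a diagram of nonunital algebras, consider the cofiber of
$$\mathrm{colim}\,\mathfrak m_\alpha\to\mathrm{colim}^{\mathrm{alg}}\,\mathfrak m_\alpha.\tag{4.2}$$
By (4.1), it is a realization of the objects
$$\mathrm{cofib}\big(\mathrm{colim}_\alpha T_+T^p\mathfrak m_\alpha\to T_+\mathrm{colim}_\alpha T^p\mathfrak m_\alpha\big).$$
On objects of weight $\ge1$, the functor $T_+$ takes $t_{w-1}$-equivalences to $t_w$-equivalences. So a $t_{w-1}$-equivalence of diagrams induces a $t_w$-equivalence on the cofibers of (4.2).

Let $\mathfrak m$ be the augmentation ideal of $R$, and apply this to the map of spans
$$(t_{w-1}\mathfrak m\leftarrow t_w\mathfrak m\to0)\longrightarrow(t_{w-1}\mathfrak m\leftarrow t_{w-1}\mathfrak m\to0).$$
For the second span, both sides of (4.2) vanish. Hence (4.2) is a $t_w$-equivalence for the first span.

Put $B=t_w(t_{w-1}R\sqcup_{t_wR}k)$. We have shown that the square with vertices $t_wR$, $t_{w-1}R$, $k$, $B$ is a pushout in $\mathcal V$. It is therefore a pullback of algebras. The augmentation ideal of $B$ is $(\mathrm{gr}^wR[1])\{w\}$, so the counit $s_w(\mathrm{gr}^wR[1])\to B$ is an equivalence. ∎

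We use the following results of Goodwillie [Go], in the form of [HA, §§6.1.1–6.1.2]. They concern reduced functors from a pointed category with finite colimits to pointed spaces.

- There is a universal $j$-excisive approximation $X\to P_jX$, and $P_j$ preserves finite limits.
- For $j\ge1$ there is a natural fiber sequence $P_jX\to P_{j-1}X\to\mathsf R_jX$, with $\mathsf R_jX$ homogeneous of degree $j$.
- For $j\ge1$, the homogeneous functors of degree $j$ form a stable category.

**Proposition 4.2.** *Let $X$ be a functor from Artin $E_d$-algebras to spaces with $X(k)\simeq *$. Let $H$ be a formal $E_d$-moduli problem, and let $Y$ be a functor from $\mathcal B$ to spaces that preserves finite limits. Suppose we are given maps $X\to H$ and $X(|-|)\to Y|_{\mathcal A}$ that become equivalences after $\Omega^2$. Then there is a unique map $Y|_{\mathcal A}\to H(|-|)$ under $X(|-|)$, and it is an equivalence.*

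*Proof.* We show that both functors on $\mathcal A$ are $P_n(X(|-|))$. This approximation exists by Lemma 4.1(a).

The functor $Y|_{\mathcal A}$ is $n$-excisive by Lemma 4.1(b).

Next consider $H(|-|)$. By definition, $H$ preserves pullbacks of Artin algebras along maps that are surjective on $\pi_0$. For connective perfect $W$, put $h_w(W)=H(|s_w(W)|)$. Lemma 4.1(c) gives natural fiber sequences
$$H(|t_wR|)\to H(|t_{w-1}R|)\to h_w(\mathrm{gr}^wR[1]).\tag{4.3}$$

The functor $h_w$ preserves pullbacks over $1$-connective complexes. In particular, $h_w(W)\simeq\Omega^jh_w(W[j])$. It follows that $h_w$ preserves every cartesian cube of connective perfect complexes. Indeed, after a large shift, the limit of the punctured cube is an iterated pullback of $1$-connective complexes.

By Lemma 4.1(b), the last term of (4.3) is therefore $n$-excisive in $R$. Induction on $w$ shows that $H(|-|)$ is $n$-excisive.

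Finally, let $Z\to Z'$ be a map of reduced functors on $\mathcal A$ that is an equivalence after $\Omega^2$. Then $\Omega^2P_jZ\simeq\Omega^2P_jZ'$ for all $j$. Taking fibers gives $\Omega^3\mathsf R_jZ\simeq\Omega^3\mathsf R_jZ'$, and stability gives $\mathsf R_jZ\simeq\mathsf R_jZ'$. By induction, $P_jZ\simeq P_jZ'$ for all $j$.

Thus both given maps exhibit their targets as the $n$-excisive approximation of $X(|-|)$. The universal property gives the result. ∎

Take $d=2$, $X=\mathrm{CatDef}_{\mathcal C}$, $H=H_{\mathcal C}$ and $Y=\mathrm{FDef}_{\mathcal C}$. We have $Y(k)\simeq *$ by definition, and $Y$ preserves pullbacks by Theorem B. The two $\Omega^2$-equivalences are Lurie's theorem and Lemma 2.3. This proves the equivalence in Theorem A and its uniqueness. The last assertion of the theorem is the following lemma.

**Lemma 4.3.** *Every Artin $E_2$-algebra has an admissible filtration of finite length.*

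*Proof.* Every Artin $E_2$-algebra is obtained from $k$ by finitely many pullbacks along maps $k\to k\oplus k[j]$ with $j\ge1$ [DAG, Prop. 4.5.1]. Let $R$ be admissible, regarded as an algebra in $\mathrm{Fil}$. It suffices to lift any augmented map $|R|\to k\oplus k[j]$ to a map $R\to k\oplus k[j]\{w\}$ for some $w\ge1$. The filtered pullback is then admissible.

Let $L$ be the derived indecomposables of $R$ in $\mathrm{Fil}$. The functor $F^0$ on $\mathrm{Fil}$ is symmetric monoidal and preserves colimits, so $F^0L$ is the derived indecomposables of $|R|$. By (2.1), we must factor a given map $F^0L\to k[j]$ through $F^0L/F^{w+1}L$. This is possible for large $w$ if the connectivity of $F^wL$ tends to infinity.

By [Fr, §2], $L[2]$ is the reduced part of the double bar construction of $R$. That construction is the realization of a simplicial object with terms $R^{\otimes p^2}$. Each $F^w(R^{\otimes p^2})$ is connective, and it vanishes for $w>np^2$. The skeletal filtration gives the required connectivity. ∎

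## 5. Proof of Theorem C

Write $f:\mathcal M\rightleftarrows\mathcal V\otimes\mathcal C:g$ for base change along $R\to k$. Define $i_w:\mathcal C\to\mathcal M$ by $i_wX=g(X\{w\})$ for $0\le w\le n$. The functor $J=\mathrm{fib}(\mathrm{id}\to gf)$ preserves colimits and raises weight, so $J^{n+1}=0$.

**Part (1).** The cofiber of $fg(X\{w\})\to X\{w\}$ has weight $\ge w+1$. For $v\le w$, formula (2.1) therefore gives
$$\hom(i_wX,i_vX')=\hom(X\{w\},X'\{v\})=\begin{cases}\hom(X,X')&v=w,\\0&v<w.\end{cases}$$
So the $i_w$ are fully faithful and their images are semiorthogonal. Every $Y\in\mathcal M$ is a finite extension of the objects $gfJ^jY$. Each of these is a finite extension of objects $i_wX$. Hence $\mathcal M=\langle i_0\mathcal C,\dots,i_n\mathcal C\rangle$.

**Lemma 5.1.** *The $k$-linear functor $fg$ is a finite extension of shifts of the functors $Z\mapsto Z\{w\}$.*

*Proof.* It suffices to prove this for $\mathcal M=\mathrm{DF}(R)$, in the category $\mathcal E$ of right $\mathrm{DF}(R)$-linear endofunctors of $\mathcal V$. The general case follows by tensoring with $\mathcal M$.

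If an $R$-module $N$ is perfect over $k$, then the fiber of $R\otimes N\to N$ is perfect over $k$ and has higher weight. By descending induction on weight, $N$ is a finite extension of shifts of the $R\{w\}$. Taking $N=k$ shows that $B=fg(k)=k\otimes_Rk$ is perfect. The fiber $I$ of $B\to k$ is thus perfect of weight $\ge1$.

We prove the assertion for every $G\in\mathcal E$ with $G(k)$ perfect, by descending induction on the weight of $G(k)$. By $\mathcal V$-linearity, $G(W)=G(k)\otimes W$ on objects. So $G=0$ if $G(k)=0$.

A linear functor out of $\mathrm{DF}(R)$ is determined by its value on the unit, so $Gf\simeq G(k)\otimes f$. The counit then gives a diagram in $\mathcal E$,
$$G\longleftarrow Gfg\simeq G(k)\otimes fg\longrightarrow G(k)\otimes\mathrm{id}.$$
The right-hand term has the required form. The fibers of both arrows send $k$ to $G(k)\otimes I$, which is perfect and has higher weight. So the induction hypothesis applies to them. ∎

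**Part (2).** If $fY$ is compact, then $Y$ is compact, because $\hom(Y,-)$ is a finite extension of the functors $\hom(fY,fJ^j-)$. By Lemma 5.1, $fi_wX$ is compact whenever $X$ is. So the $i_w$ preserve compact objects. By (1), they jointly send compact generators of $\mathcal C$ to compact generators of $\mathcal M$.

**Part (3).** The object $\bigoplus_wi_wA$ is a compact generator, so $\mathcal M\simeq D(E)$ for a dg algebra $E$ [Ke]. By (1), we may take $E$ triangular, with diagonal blocks quasi-isomorphic to $A$. By Lemma 5.1 and (2.1), each block
$$\hom(i_wA,i_vA)=\hom(fg(A\{w\}),A\{v\})$$
is a finite extension of shifts of the diagonal $A$-bimodule. This proves the statement about properness.

Let $\Delta$ be the product of the diagonal blocks. Every block is perfect on each side. By induction along the triangular order, $\Delta$ is then perfect as a left and as a right $E$-module. Hence perfect $\Delta$-bimodules are perfect $E$-bimodules. The diagonal bimodule $E$ is a finite extension of its blocks, which are perfect $\Delta$-bimodules when $A$ is smooth. So $E$ is smooth in that case. ∎

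## 6. Curved deformations

The proof of Theorem D needs dg bases. A *dg base* is a finite-dimensional graded-commutative dg algebra $R$ in nonpositive cohomological degrees, with a multiplicative filtration by dg ideals such that $R/F^1R=k$ and $F^{n+1}R=0$.

A *curved deformation* $A_R$ is a graded $R$-algebra structure on $A\otimes R$, together with a degree one derivation $d$ extending $d_R$ and an element $c$ of degree two. We require $d^2=[c,-]$ and $dc=0$, and that the reduction modulo $F^1R$ is $(A,d_A,0)$.

An *isomorphism* $A_R\to A'_R$ is a pair $(u,b)$. Here $u$ is a graded $R$-algebra isomorphism lifting the identity, $b\in(A\otimes F^1R)^1$, and
$$udu^{-1}=d'+[b,-],\qquad u(c)=c'+d'b+b^2.$$

A *module* is a graded left module $M$ with a compatible derivation $d_M$ such that $d_M^2=c$. An isomorphism transports modules by restricting along $u$ and replacing $d_M$ by $d_M+b$.

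A *filtered module* has submodules $M=F^0M\supset\dots\supset F^{n+1}M=0$ with $F^vR\cdot F^wM\subset F^{v+w}M$. Each $\mathrm{gr}^wM$ is then a dg $A$-module. Call $M$ *acyclic* if all $\mathrm{gr}^wM$ are acyclic. Write $\mathrm{Hom}$ for the complex of filtered maps. We define $\mathrm{DF}(A_R)$ as the quotient of the dg category of filtered modules by the acyclic ones. For $A_R=R$, this is the usual dg model of $\mathrm{DF}(R)$. Tensor products of filtered modules are taken modulo $F^{n+1}$.

### 6.1. Generators and base change

Let $A_R\{w\}$ be the free filtered graded module on one generator in filtration $w$. Its underlying graded module is $A_R/F^{n+1-w}A_R$. Put
$$\Gamma_w=A_R\{w\}e\oplus A_R\{w+1\}e',\qquad |e|=0,\quad de=e',\quad de'=ce.$$
This is a filtered module. It is a variant of the two-sided cones of [LV, LL1] that does not require dividing $c$ by a parameter.

Evaluation at $e$ is a quasi-isomorphism
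$$\mathrm{Hom}(\Gamma_w,M)\to\mathrm{gr}^wM.\tag{6.1}$$
Indeed, it is a surjective chain map whose kernel consists of the $\phi$ with $\phi(e),\phi(e')\in F^{w+1}M$. A cycle $\phi$ in this kernel is determined by $\phi(e)$. It is the boundary of the map $e\mapsto0$, $e'\mapsto\pm\phi(e)$.

Let $\mathcal P(A_R)$ be the dg category of filtered modules $P$ satisfying two conditions:

- As a filtered graded module, $P$ is a finite sum of shifts of the $A_R\{w\}$.
- For $\bar P=k\otimes_RP$, each $\mathrm{gr}^w\bar P$ is a homotopy projective $A$-module.

This category contains the $\Gamma_w$.

For $P\in\mathcal P(A_R)$, the functor $\mathrm{Hom}(P,-)$ preserves sums. It also sends acyclic modules to acyclic complexes. To see this, note that $\mathrm{Hom}(P,M)$ has a finite filtration with subquotients
$$\mathrm{Hom}_A(\bar P/F^{w+1}\bar P,\ \mathrm{gr}^wM),$$
and each $\bar P/F^{w+1}\bar P$ is homotopy projective. Together with (6.1), this shows that the objects of $\mathcal P(A_R)$ are compact and that the $\Gamma_w$ generate. By [Ke], $\mathrm{DF}(A_R)$ is the derived category of $\mathcal P(A_R)$.

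The monoidal dg category $\mathcal P(R)$ acts on $\mathcal P(A_R)$ by $\otimes_R$. Passing to derived categories makes $\mathrm{DF}(A_R)$ an object of $\mathrm{Lin}(R)$. The construction is functorial for isomorphisms and for maps of dg bases.

**Lemma 6.1.** *For a map $R\to S$ of dg bases, the functor $\mathrm{DF}(A_R)_S\to\mathrm{DF}(S\otimes_RA_R)$ is an equivalence.*

*Proof.* The functor sends the compact generators $fP$ to the compact generators $S\otimes_RP$. So it suffices to compare mapping complexes between them.

Fix $P,P'\in\mathcal P(A_R)$. For a filtered $R$-module $N$, the module $N\otimes_RP'$ has a finite filtration with subquotients $(\mathrm{gr}^vN)\{v\}\otimes_k\bar P'$. Hence $N\mapsto\mathrm{Hom}(P,N\otimes_RP')$ preserves acyclic objects. It also preserves sums, so it defines a colimit-preserving functor on $\mathrm{DF}(R)$.

On $\mathcal P(R)$, this functor agrees with $N\mapsto\hom(P,N\otimes P')$, formed with the categorical action. So the two agree everywhere. Taking $N=S$ gives
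$$\hom(fP,fP')\simeq\mathrm{Hom}(P,S\otimes_RP')=\mathrm{Hom}(S\otimes_RP,S\otimes_RP').\qquad∎$$

For $R=k$, comparing the generators $A\{w\}$ gives $\mathrm{DF}(A)\simeq\mathcal V\otimes D(A)$. So Lemma 6.1 proves **Theorem D(1)**.

For **Theorem D(2)**, recall the definition of the $n$-derived category. It is the quotient of the homotopy category of unfiltered modules by those $M$ for which all $\ker t^{i+1}/\ker t^i$ are acyclic [LL1, §3]. Give $M$ the filtration $F^wM=\ker t^{n+1-w}$. This defines a fully faithful dg functor to filtered modules. It preserves sums, it preserves and reflects acyclicity, and its image contains the $\Gamma_w$. By (6.1), the $\Gamma_w$ are compact generators of both quotients, with the same mapping complexes. The quotients are therefore equivalent.

### 6.2. Proof of Theorem D(3)

Let $A$ be semi-free. It is free as a graded algebra, so every curved deformation is isomorphic to one with the undeformed multiplication on $A\otimes R$. Let $\mathcal G(R)$ be the groupoid of these deformations, and write $Y=\mathrm{FDef}_{D(A)}$. Section 6.1 gives a natural map $\Phi_R:\mathcal G(R)\to Y(R)$. We prove that **the homotopy fibers of $\Phi_R$ are nonempty and connected**, for every dg base $R$.

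Isomorphisms lift along surjections of dg bases: lift $b$, lift $u$ on the free generators, and transport the structure. Also, $\mathcal G$ takes fiber products to strict fiber products. Hence $\mathcal G$ takes fiber products along maps that are surjective on every $F^w$ to homotopy pullbacks. The same holds for $Y$ by Theorem B.

Put
$$\mathfrak h^i=A^i\oplus\mathrm{Der}^{i-1}(A),\qquad\partial(a,\xi)=(da,\ [a,-]-[d,\xi]).$$
Since $A$ is semi-free, the cone of $\Omega^1A\to A\otimes A$ is a semi-free resolution of the diagonal bimodule. So $\mathfrak h$ computes Hochschild cohomology.

**Step 1: split square-zero bases.** Let $N$ be a finite-dimensional complex in nonpositive degrees, placed in a fixed weight $w\ge1$. Expanding the defining equations shows that $\mathcal G(k\oplus N)$ is the action groupoid of $(\mathfrak h\otimes N)^1$ on $Z^2(\mathfrak h\otimes N)$. Here $(b,\xi)$ corresponds to the isomorphism $(1-\xi,b)$.

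Both $\mathcal G(k\oplus N)$ and $Y(k\oplus N)$ preserve finite products in $N$. So $\Phi_{k\oplus N}$ is a map of grouplike H-spaces. It suffices to prove that it is bijective on $\pi_0$ and surjective on $\pi_1$ at the trivial deformation.

A loop at the trivial deformation gives a functor $\phi:D(A)\to\mathrm{DF}(k\oplus N)\otimes D(A)$ whose reduction is $X\mapsto X\{0\}$. Applying $F^0$ gives a triangle of $k$-linear functors
$$N\otimes\mathrm{id}\to F^0\phi\to\mathrm{id}.$$
Its class defines a map $\kappa:\pi_1Y(k\oplus N)\to H^1(\mathfrak h\otimes N)$. This map is natural in $N$, and hence additive.

The map $\kappa$ is injective. Indeed, a splitting $\mathrm{id}\to F^0\phi$ is adjoint to a map from the trivial lift to $\phi$ that reduces to the identity. By Lemma 2.1(b), this map is an equivalence, so the loop is trivial.

For a cocycle $(b,\xi)$, the automorphism $(1-\xi,b)$ acts by tensoring with the bimodule $A\oplus(A\otimes N)$ in which
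$$d(1)=b,\qquad 1\cdot a-a\cdot1=\xi(a).$$
This is the extension classified by $(b,\xi)$. So, up to sign, the composite
$$Z^1(\mathfrak h\otimes N)=\pi_1\mathcal G(k\oplus N)\to\pi_1Y(k\oplus N)\xrightarrow{\kappa}H^1(\mathfrak h\otimes N)$$
is the projection. Hence $\pi_1\Phi$ is surjective, and its kernel consists of the coboundaries.

For $\pi_0$, let $CN$ be the cone of $\mathrm{id}_N$, and use the exact sequence $0\to N\to CN\to N[1]\to0$. The space $Y(k\oplus CN)$ is contractible, so the connecting map
$$\pi_1Y(k\oplus N[1])\to\pi_0Y(k\oplus N)$$
is bijective. The connecting map for $\mathcal G$ is, up to sign, the projection $Z^1(\mathfrak h\otimes N[1])\to H^2(\mathfrak h\otimes N)$. The previous paragraph, applied to $N[1]$, now shows that $\pi_0\Phi_{k\oplus N}$ is bijective.

**Step 2: obstructions.** Let $N=F^wR'$ be the last nonzero step of a dg base $R'$, with $w\ge1$, and put $R=R'/N$. We claim that $\alpha\in\mathcal G(R)$ lifts to $R'$ whenever $\Phi(\alpha)$ does.

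We use the standard cone construction (compare [Ma]). Let $\tilde R=R'\oplus N[1]$ be the cone of $N\to R'$, with $F^1R'$ acting by zero on the square-zero ideal $N[1]$. Then
$$\tilde R\xrightarrow{\ \sim\ }R,\qquad R'=\tilde R\times_{k\oplus N[1]}k.\tag{6.2}$$

The kernel $K$ of $\tilde R\to R$ is acyclic and is killed by $F^1\tilde R$. Lift the derivation and the curvature of $\alpha$ arbitrarily to $(\tilde d,\tilde c)$ over $\tilde R$. The error term
$$\big(\tilde d\tilde c,\ [\tilde c,-]-\tilde d^{\,2}\big)\in(\mathfrak h\otimes K)^3$$
is a cocycle. Changing the lift by an element $x\in(\mathfrak h\otimes K)^2$ changes the error by $\partial x$. As $K$ is acyclic, $\alpha$ lifts to some $\tilde\alpha\in\mathcal G(\tilde R)$.

Let $z\in\mathcal G(k\oplus N[1])$ be the image of $\tilde\alpha$. If $\Phi(\alpha)$ lifts to $R'$, then $\Phi(z)$ is trivial by (6.2). By Step 1, $z$ is isomorphic to the trivial deformation. By (6.2) again, $\tilde\alpha$ comes from $\mathcal G(R')$. This proves the claim.

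**Step 3: induction.** We induct on the length of the filtration, the case $R'=k$ being trivial. Factor $\Phi_{R'}$ as
$$\mathcal G(R')\to\mathcal G(R)\times_{Y(R)}Y(R')\to Y(R').$$
The second map has nonempty connected fibers by induction.

For the first map, compare the fibers over a point $\alpha\in\mathcal G(R)$. By Step 2, they are either both empty or both nonempty. In the second case, choose a lift of $\alpha$. The isomorphism
$$R'\times_RR'\cong R'\times_k(k\oplus N)$$
then identifies the map between the fibers with $\Phi_{k\oplus N}$. This has nonempty connected fibers by Step 1. The proof of Theorem D is complete. ∎

## 7. Two further consequences

### 7.1. Monoidal categories

Let $k$ have characteristic zero, and let $\mathcal C$ be a compactly generated $E_m$-monoidal stable $k$-linear category. Let $\mathcal Z(\mathcal C)$ be its $E_m$-center, and put
$$\mathfrak z=\mathrm{fib}\big(\mathrm{End}_{\mathcal Z(\mathcal C)}(1)\to\mathrm{End}_{\mathcal C}(1)\big).$$
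Chen [Ch, Theorem A] proves that the functor of compactly generated $E_m$-monoidal deformations is a $2$-proximate formal $E_{m+2}$-moduli problem. Its associated formal moduli problem is $\mathrm{Map}_{\mathrm{aug}}(\mathfrak D^{m+2}(-),k\oplus\mathfrak z)$. The map between the two is an equivalence after $\Omega^2$ [DAG, Theorem 5.1.9].

For a filtered $E_{m+2}$-algebra $R$, the category $\mathrm{Lin}(R)$ is $E_m$-monoidal. Define filtered $E_m$-monoidal deformations as before, using $E_m$-algebras in $\mathrm{Lin}(R)$.

**Theorem 7.1.** *For every admissible $E_{m+2}$-algebra $R$, the space of filtered $E_m$-monoidal deformations of $\mathcal C$ over $R$ is naturally equivalent to $\mathrm{Map}_{\mathrm{aug}}(\mathfrak D^{m+2}|R|,k\oplus\mathfrak z)$.*

*Proof.* The equivalence of Theorem B is $E_m$-monoidal, so it induces an equivalence on $E_m$-algebras. The filtered deformation functor therefore preserves finite limits.

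Linear $E_m$-monoidal endofunctors of the trivial deformation are the same as $k$-linear $E_m$-monoidal functors $\mathcal C\to\mathrm{DF}(R)\otimes\mathcal C$. By Lemma 2.2, the corresponding space for the trivial classical deformation is a union of components of this space. So the comparison map is an equivalence after $\Omega^2$. Now apply Proposition 4.2 with $d=m+2$. ∎

### 7.2. Mixed characteristic

Let $R$ be any commutative ring with an ideal $I$ such that $I^{n+1}=0$. An example is $R=\mathbb Z/p^{n+1}$ with $I=(p)$. Put $k=R/I$, and let $\mathcal C$ be any presentable stable $k$-linear category. Work over $\Lambda=\mathbb Z$ with $I$-adic filtrations. For a $k$-module $N$, put
$$\mathrm{HH}^j(\mathcal C/k;N)=\pi_0\mathrm{Map}(\mathrm{id}_{\mathcal C},N[j]\otimes_k\mathrm{id}_{\mathcal C}).$$

**Theorem 7.2.** *For $1\le w\le n$ and $N=I^w/I^{w+1}$, there is a fiber sequence*
$$\mathrm{FDef}_{\mathcal C}(R/I^{w+1})\to\mathrm{FDef}_{\mathcal C}(R/I^w)\to\mathrm{Map}(\mathrm{id}_{\mathcal C},N[3]\otimes_k\mathrm{id}_{\mathcal C}).$$
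*Thus a filtered deformation over $R/I^w$ lifts if and only if a class in $\mathrm{HH}^3(\mathcal C/k;N)$ vanishes. When it does, the equivalence classes of lifts form a torsor under $\mathrm{HH}^2(\mathcal C/k;N)$.*

*Proof.* The construction (6.2) applies over $\mathbb Z$ to $R'=R/I^{w+1}$. By Theorem B, it gives a fiber sequence with last term $\mathrm{FDef}_{\mathcal C}(k\oplus N[1]\{w\})$. Two more applications of Theorem B identify this term with $\Omega^2\mathrm{FDef}_{\mathcal C}(k\oplus N[3]\{w\})$, which is computed by Lemma 2.3. ∎
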